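\documentclass[10pt,a4paper,parskip=half]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand*{\R}{\mathbb{R}}
\newcommand*{\N}{\mathbb{N}}
\newcommand*{\E}{\mathbb{E}}
\newcommand*{\F}{\mathbb{F}}
\newcommand*{\I}{\mathbb{I}}
\newcommand*{\pd}{\partial}
\newcommand*{\eps}{\varepsilon}
\newcommand*{\dH}{\,d\mathcal{H}}
\newcommand*{\norm}[1]{\left\|#1\right\|}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{A Short Proof of Local Well-Posedness for the Volume-Preserving Mean Curvature Flow with Line Tension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Abels, Garcke and M\"uller proved that the volume-preserving mean curvature flow (MCF) of a drop on a container wall, with line tension acting on the contact curve, has a unique strong solution for short times. We give a short proof of their theorem, with the same hypotheses and the same function spaces. The only parabolic equations we have to solve are the heat equation on a circle and the heat equation with Dirichlet data. A contraction with right-hand sides in $L_p$ yields the solution, and difference quotients yield the additional regularity of the contact curve. Independently of this, we show by an example that the companion statement for the Willmore flow does not hold in the form given in arXiv:1403.1132.
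\end{abstract}

{\small\textbf{AMS subject classifications:} 53E10, 35K59, 35K61}

\section{Introduction}

A drop resting on the wall of a container $\Omega\subseteq\R^3$ stores energy in its free surface $\Gamma$, in the wetted region $D\subseteq\pd\Omega$ and in the contact curve $\pd\Gamma=\pd D$. The last contribution is called line tension. A model for the relaxation of such a drop couples the volume-preserving mean curvature flow (cf.\ \cite{Hui87})
\begin{align*}
V_\Gamma=H_\Gamma-\overline H
\end{align*}
to the law
\begin{align*}
v_{\pd D}=a+b\varkappa_{\pd D}+\cos\alpha
\end{align*}
for the contact curve. Here $\varkappa_{\pd D}$ is the geodesic curvature, $\alpha$ is the contact angle, and $a\in\R$, $b>0$ are constants. The main theorem of Abels, Garcke and M\"uller \cite[Theorem 3.13]{AGM16} states that this problem is uniquely solvable for short times. We reprove it as Theorem \ref{thm:main}.

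The proof in \cite{AGM16}, which is the only earlier one known to us, linearizes each geometric term and checks a Lopatinskii--Shapiro condition in order to apply the theory of Denk, Pr\"uss and Zacher \cite{DPZ08} for boundary conditions of relaxation type. The boundary equation is then posed in an anisotropic Slobodeckij space. This calls for Banach algebra estimates, for the differentiability of the nonlinearity in that space, and for extension operators that keep the constants bounded on short intervals.

None of these steps is needed below. Since $b>0$, the contact curve solves a parabolic equation of its own, in which the contact angle is merely a bounded source. We therefore pose both equations in $L_p$. The linear problem then consists of two heat equations that are solved one after the other, and all nonlinear estimates reduce to multiplying an $L_p$-function by a bounded function. Fractional regularity of the curve is proved afterwards, by applying the same linear estimate to its translates.

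Several ingredients are known. That boundary diffusion makes the coupling to the interior a term of lower order was observed by V\'azquez and Vitillaro \cite{VV11}, and was used for elliptic equations with quasilinear boundary dynamics by Gal and Meyries \cite{GM14}. For linear parabolic problems in H\"older spaces, Guidetti \cite[Theorem 3.2]{Gui16} solves the boundary equation first and a Dirichlet problem second; see \cite{GGGR20} for the $L_p$-setting. Lemma \ref{lem:linear} is an instance of this idea. The use of the divergence theorem for the non-local term is taken from \cite{AGM16}. The contraction follows the usual scheme for quasilinear equations, and the method of difference quotients is Nirenberg's.

The paper \cite{AGM16} also states a companion result for the Willmore flow. We do not reprove it, because it fails for the class of initial values stated there, as Theorem \ref{thm:willmore} shows. This comment and all theorem numbers refer to the arXiv version of \cite{AGM16}.

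Section \ref{sec:setting} fixes the setting and brings the flow into quasilinear form. Section \ref{sec:existence} treats the linear problem, the nonlinear problem and the regularity of the contact curve, in this order, and ends with the main theorem. Section \ref{sec:willmore} contains the example for the Willmore flow and is not used elsewhere.

\section{The volume-preserving MCF and its quasilinear form}\label{sec:setting}

\subsection{The flow as an equation for a height function}

The setting is that of \cite{AGM16}. Let $\Omega\subseteq\R^3$ be a domain with smooth boundary. Let $\Gamma^*$ be a smooth, compact, connected surface with interior in $\Omega$ and non-empty boundary $\Sigma\subseteq\pd\Omega$, which bounds a drop together with a region $D^*\subseteq\pd\Omega$. The contact angle is assumed to lie in $(0,\pi)$. For any such drop, $n_\Gamma$ and $n_D$ denote the outer unit normals, and $n_{\pd\Gamma}$ and $n_{\pd D}$ the outer conormals of $\Gamma$ and $D$ along the contact curve.

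Nearby surfaces are described in Vogel's coordinates \cite{Vog00}. These are given by a smooth diffeomorphism $\Psi$ of $\Gamma^*\times(-\eps_0,\eps_0)$ onto its image, of which we only use the properties
\begin{align}\label{eq:Psi}
\Psi(q,0)=q,\qquad \pd_w\Psi(q,0)\cdot n_{\Gamma^*}(q)=1,\qquad \Psi\big(\Sigma\times(-\eps_0,\eps_0)\big)\subseteq\pd\Omega .
\end{align}
A height function $u$ on $\Gamma^*$ with $|u|<\eps_0$ defines the surface $\Gamma$ parametrized by $X(q)=\Psi(q,u(q))$. We always write
\begin{align*}
\varrho:=u|_\Sigma,\qquad \varrho_0:=u_0|_\Sigma .
\end{align*}
The symbols $\nabla$ and $\Delta$ refer to the metric of $\Gamma^*$. The curve $\Sigma$ is a finite union of circles, and a prime denotes the derivative with respect to its arc length $\sigma$.

With $J=[0,T]$ the problem is
\begin{align}
V_\Gamma&=H_\Gamma-\overline H &&\text{in }J\times\Gamma^*,\label{eq:flow1}\\
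v_{\pd D}&=a+b\varkappa_{\pd D}+n_\Gamma\cdot n_D &&\text{on }J\times\Sigma,\label{eq:flow2}\\
u(0)&=u_0 &&\text{in }\Gamma^*.\label{eq:flow3}
\end{align}
Here $V_\Gamma=\pd_tX\cdot n_\Gamma$ and $v_{\pd D}=\pd_tX\cdot n_{\pd D}$ are the normal velocities, $H_\Gamma=\Delta_\Gamma X\cdot n_\Gamma$ is the mean curvature, $\overline H$ is its average over $\Gamma$, and $\varkappa_{\pd D}$ is the $n_{\pd D}$-component of the curvature vector of $\pd\Gamma$. The equations are to hold almost everywhere.

Throughout Sections \ref{sec:setting} and \ref{sec:existence} we fix $4<p<\infty$. Solutions are sought with $u\in Z_u$ and $\varrho\in Z_\varrho$, where
\begin{align*}
Z_u&:=W^1_p(J;L_p(\Gamma^*))\cap L_p(J;W^2_p(\Gamma^*)),\\
Z_\varrho&:=W^{\frac32-\frac1{2p}}_p(J;L_p(\Sigma))\cap L_p(J;W^{3-\frac1p}_p(\Sigma)).
\end{align*}

\subsection{Structure of the MCF and of the boundary condition}

For $u\in W^2_p(\Gamma^*)$ with $\varrho\in W^2_p(\Sigma)$ we put
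\begin{align*}
|u|_1:=\norm{u}_{C^1(\Gamma^*)}=\sup|u|+\sup|\nabla u|,\qquad
|u|_2:=\norm{\nabla^2u}_{L_p(\Gamma^*)}+\norm{\varrho''}_{L_p(\Sigma)} .
\end{align*}

\begin{lemma}\label{lem:structure}
There is an $r_0\in(0,\eps_0)$ such that, as long as $|u|_1\le r_0$, equations \eqref{eq:flow1}--\eqref{eq:flow2} are equivalent to
\begin{align}\label{eq:quasi}
\pd_tu-\Delta u=F(u),\qquad \pd_t\varrho-b\varrho''=G(u):=m\varrho''+\beta .
\end{align}
Here $m=m(\sigma,\varrho,\varrho')$ and $\beta=\beta(q,u,\nabla u)$ are smooth functions, and $m(\sigma,0,0)=0$. The map $N:=(F,G)$ satisfies
\begin{align}\label{eq:Lip}
\norm{N(u)-N(v)}_{L_p(\Gamma^*)\times L_p(\Sigma)}\le C\big(|u|_1\,|u-v|_2+(1+|v|_2)\,|u-v|_1\big)
\end{align}
whenever $|u|_1,|v|_1\le r_0$.
\end{lemma}

\begin{proof}
By a \emph{coefficient} we mean a function or tensor field whose value at $q$ is a smooth function of $(q,u(q),\nabla u(q))$ for $|u|,|\nabla u|\le r_0$. Since $\nabla_iX=\nabla_i\Psi+\nabla_iu\,\pd_w\Psi$, the following are coefficients: the inverse metric $g^{ij}$ of $\Gamma$, its area element $\mu$ relative to $\Gamma^*$, the vectors $n_\Gamma$, $n_D$, $n_{\pd D}$, and
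\begin{align*}
\omega:=n_\Gamma\cdot\pd_w\Psi,\qquad \omega_\Sigma:=n_{\pd D}\cdot\pd_w\Psi .
\end{align*}
For $u=0$ we have $\mu=\omega=1$, and $g^{ij}$ is the inverse metric $g_*^{ij}$ of $\Gamma^*$. Also $\omega_\Sigma\ne0$ for $u=0$, because by \eqref{eq:Psi} the vector $\pd_w\Psi(q,0)$ is tangent to $\pd\Omega$ but not to $\Sigma$. We choose $r_0$ so that $\mu$, $\omega$ and $\omega_\Sigma$ stay away from zero.

By the chain rule, $\nabla^2_{ij}X-(\nabla^2_{ij}u)\,\pd_w\Psi$ is a coefficient. So is $c''-\varrho''\pd_w\Psi$, where $c:=X|_\Sigma$. Hence, with coefficients $B$ and $B_\Sigma$,
\begin{align*}
V_\Gamma&=\omega\,\pd_tu, & H_\Gamma&=g^{ij}\nabla^2_{ij}X\cdot n_\Gamma=\omega g^{ij}\nabla^2_{ij}u+B,\\
v_{\pd D}&=\omega_\Sigma\,\pd_t\varrho, & \varkappa_{\pd D}&=|c'|^{-2}c''\cdot n_{\pd D}=\omega_\Sigma|c'|^{-2}\varrho''+B_\Sigma .
\end{align*}
Division by $\omega$ and $\omega_\Sigma$ gives \eqref{eq:quasi} with
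\begin{align*}
F(u)=(g^{ij}-g_*^{ij})\nabla^2_{ij}u+\frac{B-\overline H}{\omega},\qquad
m=b\,(|c'|^{-2}-1),\qquad
\beta=\frac{a+bB_\Sigma+n_\Gamma\cdot n_D}{\omega_\Sigma}.
\end{align*}
The vector $c'$ depends only on $(\sigma,\varrho,\varrho')$ and has length one for $\varrho=\varrho'=0$. For the non-local term, the divergence theorem yields
\begin{align*}
\overline H\int_{\Gamma^*}\mu\dH^2=\int_{\Gamma^*}\Big((\mu\omega g^{ij}-g_*^{ij})\nabla^2_{ij}u+\mu B\Big)\dH^2+\int_\Sigma n_{\pd\Gamma^*}\cdot\nabla u\dH^1 .
\end{align*}
Thus every second derivative in $N(u)$ carries a factor that vanishes for $u=0$. In other words,
\begin{align*}
N(u)=\mathcal A(u)(\nabla^2u,\varrho'')+\mathcal B(u),\qquad \mathcal A(0)=0,
\end{align*}
where $\mathcal A(u)$ is a bounded linear operator between $L_p$-spaces. Coefficients, their integrals and $(\int\mu)^{-1}$ are bounded, and they are Lipschitz functions of $u$ from $C^1$ to the supremum norm. Therefore $\mathcal A$ and $\mathcal B$ are Lipschitz with respect to $|\cdot|_1$, in the operator norm and the $L_p$-norm respectively. This gives \eqref{eq:Lip}.
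\end{proof}

\section{Local existence of solutions of the volume-preserving MCF}\label{sec:existence}

\subsection{Solutions of the linear problem}

For $M\in\{\Gamma^*,\Sigma\}$ let
\begin{align*}
E(M):=W^1_p(J;L_p(M))\cap L_p(J;W^2_p(M)),
\end{align*}
so that $E(\Gamma^*)=Z_u$ and $E(\Sigma)\supseteq Z_\varrho$. Apart from Sobolev embeddings we use three classical facts.

\begin{itemize}
\item[(A)] \emph{Heat equation} (\cite[Theorem IV.9.1]{LSU68}; on manifolds \cite[Section 3]{Ama16}). Let $d>0$, $f\in L_p(J\times M)$ and $z_0\in W^{2-2/p}_p(M)$. If $M=\Gamma^*$, let also Dirichlet data in
\[
W^{1-\frac1{2p}}_p(J;L_p(\Sigma))\cap L_p(J;W^{2-\frac1p}_p(\Sigma))
\]
be given that equal $z_0|_\Sigma$ at $t=0$. Then the problem $\pd_tz-d\Delta_Mz=f$, $z(0)=z_0$ has a unique solution $z\in E(M)$, and $z$ depends continuously on the data.

\item[(B)] \emph{Lateral traces} (\cite[Lemma II.3.4]{LSU68}). If $u\in E(\Gamma^*)$, then the traces of $u$ and $\nabla u$ on $J\times\Sigma$ belong to
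\[
Y:=W^{\frac12-\frac1{2p}}_p(J;L_p(\Sigma))\cap L_p(J;W^{1-\frac1p}_p(\Sigma)).
\]

\item[(C)] \emph{Traces in time} (\cite[Theorem III.4.10.2]{Ama95}). If $s\ge0$, $k\in\N$ and $s+k-\frac kp\notin\N$, then
\[
W^1_p(J;W^s_p(M))\cap L_p(J;W^{s+k}_p(M))\hookrightarrow C(J;W^{s+k-\frac kp}_p(M)).
\]
\end{itemize}

Since $p>4$, (C) implies $E(M)\hookrightarrow C(J;C^1(M))$. For each fixed $T$ we may therefore use the equivalent norm
\begin{align*}
\norm{z}_{E(M)}:=\norm{\pd_tz}_{L_p(J\times M)}+\norm{\nabla_M^2z}_{L_p(J\times M)}+\sup_{t\in J}\norm{z(t)}_{C^1(M)} .
\end{align*}
The Banach spaces for solutions, right-hand sides and initial values are
\begin{align*}
\E_T&:=\{u\in E(\Gamma^*)\mid\varrho\in E(\Sigma)\},\\
\F_T&:=L_p(J\times\Gamma^*)\times L_p(J\times\Sigma),\\
\I&:=\{u_0\in W^{2-2/p}_p(\Gamma^*)\mid\varrho_0\in W^{2-2/p}_p(\Sigma)\},
\end{align*}
each normed by the sum of the two norms involved. We write $\norm{u}_T:=\norm{u}_{E(\Gamma^*)}+\norm{\varrho}_{E(\Sigma)}$.

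\begin{lemma}\label{lem:linear}
There is a constant $C_0$ with the following properties for all $T\in(0,1]$. Every $z\in E(\Sigma)$ satisfies
\begin{align}\label{eq:curveest}
\norm{z}_{E(\Sigma)}\le C_0\Big(\norm{\pd_tz-bz''}_{L_p(J\times\Sigma)}+\norm{z(0)}_{W^{2-2/p}_p(\Sigma)}\Big).
\end{align}
For $(f,f_\Sigma)\in\F_T$ and $u_0\in\I$ the problem
\begin{align}\label{eq:linear}
\pd_tu-\Delta u=f,\qquad\pd_t\varrho-b\varrho''=f_\Sigma,\qquad u(0)=u_0
\end{align}
has a unique solution $u\in\E_T$, and $\norm{u}_T\le C_0(\norm{(f,f_\Sigma)}_{\F_T}+\norm{u_0}_\I)$.
\end{lemma}

\begin{proof}
By (A) on $\Sigma$, the second equation and $\varrho_0$ determine $\varrho\in E(\Sigma)$. The space $E(\Sigma)$ embeds into the space of Dirichlet data in (A), so (A) on $\Gamma^*$ then determines $u$. This proves unique solvability for every $T$, and both estimates for $T=1$. For $T<1$ extend the right-hand sides by zero, solve on $[0,1]$ and restrict to $J$. Restriction does not increase the norms.
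\end{proof}

\subsection{Solutions of the nonlinear problem}

Let $r\le r_0$ and $\norm{u}_T,\norm{v}_T\le r$. Taking the $L_p(J)$-norm of \eqref{eq:Lip}, and noting that $N(0)$ does not depend on time, we obtain
\begin{align}\label{eq:N}
\norm{N(u)-N(v)}_{\F_T}\le C_1\big(r+T^{\frac1p}\big)\norm{u-v}_T,\qquad\norm{N(0)}_{\F_T}\le C_1T^{\frac1p},
\end{align}
with $C_1$ independent of $r$ and $T$. We take $C_1$ so large that it is also a Lipschitz constant of $m$ in each of its three arguments. Now we fix
\begin{align}\label{eq:choice}
r:=\min\Big\{r_0,\,1,\,\frac1{8C_0C_1}\Big\},\qquad T_0:=r^{2p},\qquad\eps_1:=\frac r{8C_0}.
\end{align}

\begin{lemma}\label{lem:fixed}
For $T\le T_0$ and $u_0\in\I$ with $\norm{u_0}_\I\le\eps_1$, problem \eqref{eq:flow1}--\eqref{eq:flow3} has exactly one solution $u\in\E_T$. It satisfies $\norm{u}_T\le r/2$.
\end{lemma}

\begin{proof}
For $\norm{u}_T\le r$ let $K(u)$ be the solution of \eqref{eq:linear} with right-hand side $N(u)$ and initial value $u_0$. As $T^{1/p}\le r^2\le r$, Lemma \ref{lem:linear}, \eqref{eq:N} and \eqref{eq:choice} give
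\begin{align*}
\norm{K(u)-K(v)}_T\le\frac14\norm{u-v}_T,\qquad\norm{K(0)}_T\le C_0\big(C_1r^2+\eps_1\big)\le\frac r4 .
\end{align*}
So $K$ is a contraction of the closed ball of radius $r$ into the ball of radius $r/2$. By Lemma \ref{lem:structure}, its fixed point $u$ is the only solution in the larger ball.

Let $v\in\E_T$ be an arbitrary solution. The norm $\norm{v}_t$ of its restriction to $[0,t]$ is continuous in $t$. As $t\to0$ it has the same limit as $\norm{u}_t$, namely $\norm{u_0}_{C^1}+\norm{\varrho_0}_{C^1}$, and this limit is at most $r/2$. If $\norm{v}_t=r$ for some $t\le T$, the first part of the proof, applied on $[0,t]$, gives $\norm{v}_t\le r/2$, a contradiction. Hence $\norm{v}_T<r$, and $v=u$.
\end{proof}

\subsection{Regularity of the contact curve}

We write $\delta_hf(\sigma):=f(\sigma+h)-f(\sigma)$ on each circle of $\Sigma$, and $\norm{\cdot}_p$ for $L_p$-norms over $\Sigma$ or over space-time. Recall that for $0<s<1$
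\begin{align}\label{eq:slob}
\norm{f}_{W^s_p(\Sigma)}^p\simeq\norm{f}_p^p+\int_{-1}^1\norm{\delta_hf}_p^p\,|h|^{-1-sp}\,dh .
\end{align}
For $s=1-\frac1p$, $1-\frac2p$, $1-\frac3p$ the weights are $|h|^{-p}$, $|h|^{1-p}$, $|h|^{2-p}$.

\begin{lemma}\label{lem:regularity}
Let $u$ be the solution from Lemma \ref{lem:fixed}. If $\varrho_0\in W^{3-3/p}_p(\Sigma)$, then $\varrho\in Z_\varrho$.
\end{lemma}

\begin{proof}
We regard $m$ and $\beta$ as functions on $J\times\Sigma$. They are Lipschitz functions of $q$ and of the traces of $u$ and $\nabla u$. The norm of $Y$ involves only first differences, so (B) shows that $m,\beta\in Y$.

\emph{Step 1: Differences in space.} By \eqref{eq:quasi} the function $z:=\delta_h\varrho\in E(\Sigma)$ solves
\begin{align*}
\pd_tz-bz''=m(t,\sigma+h)\,z''+(\delta_hm)\,\varrho''+\delta_h\beta .
\end{align*}
We have $|m|\le C_1r$, $|\delta_hm|\le C_1(|h|+|z|+|z'|)$ and $\norm{\varrho''}_p\le r$. The first two terms on the right thus have $L_p$-norm at most $C_1r(\norm{z}_{E(\Sigma)}+|h|)$ in total. Since $C_0C_1r\le\frac18$, we can absorb $\norm{z}_{E(\Sigma)}$ in \eqref{eq:curveest} and obtain
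\begin{align}\label{eq:diff}
\norm{\delta_h\varrho}_{E(\Sigma)}\le C\Big(|h|+\norm{\delta_h\beta}_p+\norm{\delta_h\varrho_0}_{W^{2-2/p}_p(\Sigma)}\Big).
\end{align}
We claim that
\begin{align}\label{eq:S}
S:=\int_{-1}^1\norm{\delta_h\varrho}_{E(\Sigma)}^p\,|h|^{-p}\,dh<\infty .
\end{align}
The first term in \eqref{eq:diff} contributes a finite amount, and so does the second because $\beta\in Y$. In the third term, $\norm{\delta_h\varrho_0}_{W^1_p}\le|h|\norm{\varrho_0}_{W^2_p}$, and by \eqref{eq:slob} only a double integral remains. We use
\begin{align*}
\norm{\delta_k\delta_h\varrho_0'}_p\le|h|\norm{\delta_k\varrho_0''}_p\ \text{ for }|h|\le|k|,\qquad
\norm{\delta_k\delta_h\varrho_0'}_p\le|k|\norm{\delta_h\varrho_0''}_p\ \text{ for }|k|\le|h|,
\end{align*}
and integrate in the smaller variable first. This gives
\begin{align*}
\int_{-1}^1\int_{-1}^1\norm{\delta_k\delta_h\varrho_0'}_p^p\,|k|^{1-p}|h|^{-p}\,dk\,dh\le3\int_{-1}^1\norm{\delta_h\varrho_0''}_p^p\,|h|^{2-p}\,dh ,
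\end{align*}
which is finite since $\varrho_0''\in W^{1-3/p}_p(\Sigma)$. This proves \eqref{eq:S}. By \eqref{eq:slob} and (C) we conclude that
\begin{align}\label{eq:space}
\varrho\in W^1_p(J;W^{1-\frac1p}_p(\Sigma))\cap L_p(J;W^{3-\frac1p}_p(\Sigma))\hookrightarrow C(J;W^{3-\frac3p}_p(\Sigma)).
\end{align}
In particular $\varrho''$ is bounded, because $p>4$.

\emph{Step 2: Differences in time.} For $0<\tau<T$ put $\delta^\tau f(t):=f(t+\tau)-f(t)$ on $[0,T-\tau]$ and $\ell:=\sqrt\tau$. Fix $\phi\in C_c^\infty(-1,1)$ with integral one, and let $\phi_\ell(h):=\ell^{-1}\phi(h/\ell)$. Two integrations by parts in $h$ show that
\begin{align*}
\varrho''=\int\phi_\ell''(h)\,\delta_h\varrho\,dh-\int\phi_\ell(h)\,\delta_h\varrho''\,dh .
\end{align*}
We apply $\delta^\tau$, using $\norm{\delta^\tau f}_p\le\tau\norm{\pd_tf}_p$ in the first integral and $\norm{\delta^\tau f}_p\le2\norm{f}_p$ in the second. Since $\tau|\phi_\ell''|+|\phi_\ell|\le C/\ell$, H\"older's inequality gives
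\begin{align*}
\norm{\delta^\tau\varrho''}_p^p\le\frac C{\sqrt\tau}\int_{|h|<\sqrt\tau}\norm{\delta_h\varrho}_{E(\Sigma)}^p\,dh .
\end{align*}
By Fubini's theorem,
\begin{align*}
\int_0^T\norm{\delta^\tau\varrho''}_p^p\,\tau^{-\frac{p+1}2}\,d\tau\le C\int_{-1}^1\norm{\delta_h\varrho}_{E(\Sigma)}^p\int_{h^2}^\infty\tau^{-\frac p2-1}\,d\tau\,dh\le CS<\infty .
\end{align*}
The left-hand side is the Slobodeckij seminorm of order $\frac12-\frac1{2p}$ in time, raised to the power $p$. Hence $\varrho''\in W^{\frac12-\frac1{2p}}_p(J;L_p(\Sigma))$. The functions $m$ and $\beta$ lie in this space as well, and $m$ and $\varrho''$ are bounded. Therefore
\begin{align*}
\pd_t\varrho=(b+m)\varrho''+\beta\in W^{\frac12-\frac1{2p}}_p(J;L_p(\Sigma)).
\end{align*}
Together with \eqref{eq:space} this says that $\varrho\in Z_\varrho$.
\end{proof}

We arrive at the theorem of Abels, Garcke and M\"uller.

\begin{thm}\label{thm:main}
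Let $4<p<\infty$, $a\in\R$ and $b>0$. There are $T_0>0$ and $\eps>0$ with the following property. If $0<T\le T_0$ and $u_0\in W^{2-2/p}_p(\Gamma^*)$ satisfies $u_0|_\Sigma\in W^{3-3/p}_p(\Sigma)$ and
\begin{align*}
\norm{u_0}_{W^{2-2/p}_p(\Gamma^*)}+\norm{u_0|_\Sigma}_{W^{3-3/p}_p(\Sigma)}<\eps ,
\end{align*}
then \eqref{eq:flow1}--\eqref{eq:flow3} has a unique solution $u\in Z_u$ with $u|_\Sigma\in Z_\varrho$.
\end{thm}

\begin{proof}
Take $T_0$ from \eqref{eq:choice}, and take $\eps$ so small that the hypothesis implies $\norm{u_0}_\I\le\eps_1$. Lemma \ref{lem:fixed} provides a solution, and Lemma \ref{lem:regularity} shows that $u|_\Sigma\in Z_\varrho$. Every solution in the stated class lies in $\E_T$, so uniqueness follows from Lemma \ref{lem:fixed}.
\end{proof}

\begin{rem}
The proof gives slightly more. The trace of $u_0$ has to be small only in $W^{2-2/p}_p(\Sigma)$, and uniqueness holds in the larger class $\E_T$. Moreover, Lemma \ref{lem:linear} and \eqref{eq:N} show that the solutions for two initial values satisfy $\norm{u-v}_T\le\frac43C_0\norm{u_0-v_0}_\I$.
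\end{rem}

\section{Non-existence for the Willmore flow with rough initial values}\label{sec:willmore}

The second flow considered in \cite{AGM16} is
\begin{align}
V_\Gamma&=-\Delta_\Gamma H_\Gamma-\tfrac12H_\Gamma(H_\Gamma^2-4K_\Gamma)&&\text{in }J\times\Gamma^*,\label{eq:W1}\\
v_{\pd D}&=\tfrac12\sin(\alpha)\,\nabla_\Gamma H_\Gamma\cdot n_{\pd\Gamma}+a+b\varkappa_{\pd D}&&\text{on }J\times\Sigma,\label{eq:W2}\\
H_\Gamma&=0&&\text{on }J\times\Sigma,\label{eq:W3}
\end{align}
where $K_\Gamma$ is the Gauss curvature. Let $6<p<\infty$. Theorem 5.10 of \cite{AGM16} concerns initial values that are small in $W^{4-4/p}_p(\Gamma^*)$, have a trace that is small in $W^{4-4/p}_p(\Sigma)$, and satisfy \eqref{eq:W3}. For all of them it asserts the existence of a solution which in particular satisfies
\begin{align}\label{eq:Wclass}
u\in W^1_p(J;L_p(\Gamma^*))\cap L_p(J;W^4_p(\Gamma^*)),\qquad
\varrho\in W^1_p(J;L_p(\Sigma))\cap L_p(J;W^{4-\frac1p}_p(\Sigma)).
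\end{align}
To get from $\varrho_0\in W^{4-4/p}_p$ to $\varrho\in L_p(J;W^{4-1/p}_p)$ one would need smoothing of third order. The third order term in \eqref{eq:W2} is, however, essentially a time derivative. The next lemma makes this precise.

Let $\Omega$ be a smooth bounded container that coincides with the cylinder $\{x_1^2+x_2^2<1\}$ in the slab $|x_3|<1$. Let $\Gamma^*$ be the unit disc at height zero, with the drop below it, and $\Psi(x,w)=(x,w)$. Then $\Gamma$ is the ordinary graph of $u$. In what follows it does not matter whether $\alpha$ is read as the contact angle of $\Gamma$ or of $\Gamma^*$. We put $\delta:=\frac1{2p}$ and denote Fourier coefficients on the unit circle $\Sigma$ by $\widehat f(k)$.

\begin{lemma}\label{lem:decay}
If \eqref{eq:W1}--\eqref{eq:W3} has a solution in the class \eqref{eq:Wclass} for some $T>0$, then $|\widehat{\varrho_0}(k)|\le Ck^{-4+\frac4p-\frac\delta p}$ for all large $k$.
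\end{lemma}

\begin{proof}
We may assume $T\le1$. Constants may depend on the solution. By (C) and $p>6$ we have $u\in C(J;W^{4-4/p}_p)\subseteq C(J;C^3)$, so $H:=H_\Gamma$ lies in $C(J;C^1)\cap L_p(J;W^2_p)$. Interpolating between the bound in $W^{4-4/p}_p$ and $\norm{u(t)-u_0}_{L_p}\le Ct^{1-1/p}$, we find
\begin{align}\label{eq:hoelder}
\norm{u(t)-u_0}_{W^1_p}\le Ct^{\frac34-\frac1p},\qquad
\norm{u(t)-u_0}_{C^2}\le C\norm{u(t)-u_0}_{W^3_p}\le Ct^{\frac14-\frac1p}\le Ct^\delta .
\end{align}
Equation \eqref{eq:W1} says that $\pd_tu+\sqrt{1+|\nabla u|^2}\,g^{ij}\pd_i\pd_jH$ is bounded. Equation \eqref{eq:W2} says that $\pd_t\varrho-\xi(x,\nabla u)\cdot\nabla H$ is bounded in $C^1(\Sigma)$, for a smooth vector-valued function $\xi$. Let $L$ be the operator $\sqrt{1+|\nabla u|^2}\,g^{ij}\pd_i\pd_j$ frozen at $t=0$, and let $\xi_0:=\xi(x,\nabla u_0)$. Both $\xi_0$ and the coefficients of $L$ are of class $C^2$. By \eqref{eq:hoelder},
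\begin{gather*}
\pd_tu+LH=R_1,\qquad\pd_t\varrho-\xi_0\cdot\nabla H=R_2,\\
\norm{R_1(t)}_{L_p(\Gamma^*)}+\norm{R_2(t)}_{W^{1-1/p}_p(\Sigma)}\le C\big(1+t^\delta\norm{H(t)}_{W^2_p}\big).
\end{gather*}
Define $\mathcal Nf:=\xi_0\cdot\nabla z|_\Sigma$, where $Lz=f$ and $z|_\Sigma=0$. By elliptic $L_p$-theory \cite[Theorems 9.15 and 9.19]{GT01}, $\mathcal N$ is bounded from $W^j_p(\Gamma^*)$ to $W^{j+1-1/p}_p(\Sigma)$ for $j=0,1$. In view of \eqref{eq:W3} we have $\xi_0\cdot\nabla H=\mathcal N(R_1-\pd_tu)$, that is,
\begin{align*}
\pd_t(\varrho+\mathcal Nu)=\mathcal NR_1+R_2 .
\end{align*}
Integration in time and H\"older's inequality give
\begin{align*}
\varrho_0=\varrho(t)+\mathcal N(u(t)-u_0)+R(t),\qquad\norm{R(t)}_{W^{1-1/p}_p(\Sigma)}\le Ct^{1-\frac1p+\delta}.
\end{align*}
For large $k$ put $\tau:=k^{-3+\delta}\le T$. By \eqref{eq:Wclass} there is a $t\in(0,\tau)$ with $\norm{\varrho(t)}_{W^{4-1/p}_p}\le C\tau^{-1/p}$. We apply $|\widehat f(k)|\le Ck^{-s}\norm{f}_{W^s_p(\Sigma)}$ to the three terms with $s=4-\frac1p$, $2-\frac1p$ and $1-\frac1p$. Using \eqref{eq:hoelder} we get
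\begin{align*}
k^{4-\frac4p}|\widehat{\varrho_0}(k)|
&\le C\Big(k^{-\frac3p}\tau^{-\frac1p}+k^{2-\frac3p}\tau^{\frac34-\frac1p}+k^{3-\frac3p}\tau^{1-\frac1p+\delta}\Big)\\
&\le C\Big(k^{-\frac\delta p}+k^{-\frac14+\delta}+k^{-2\delta}\Big)\le Ck^{-\frac\delta p}.\qedhere
\end{align*}
\end{proof}

\begin{thm}\label{thm:willmore}
Let $6<p<\infty$, and let $\Omega$, $\Gamma^*$ be as above. For every $\eps>0$ there is a $u_0$ with $H_\Gamma(u_0)\equiv0$ and
\begin{align*}
\norm{u_0}_{W^{4-4/p}_p(\Gamma^*)}+\norm{u_0|_\Sigma}_{W^{4-4/p}_p(\Sigma)}<\eps
\end{align*}
such that for no $T>0$ does \eqref{eq:W1}--\eqref{eq:W3} have a solution in the class \eqref{eq:Wclass} with $u(0)=u_0$.
\end{thm}

\begin{proof}
Let $\nu:=4-\frac4p+\frac\delta{2p}\in(3,4)$. The Weierstrass function $\varphi(\sigma):=\sum_{j\ge1}2^{-j\nu}\cos(2^j\sigma)$ lies in the H\"older space $C^\nu(\Sigma)$. The map $u\mapsto(H_\Gamma(u),u|_\Sigma)$ is smooth from $C^\nu(\Gamma^*)$ to $C^{\nu-2}(\Gamma^*)\times C^\nu(\Sigma)$. Its derivative at zero is $u\mapsto(\Delta u,u|_\Sigma)$, which is an isomorphism by Schauder theory \cite[Theorems 6.14 and 6.19]{GT01}.

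By the inverse function theorem, for each small $\eta>0$ there is a minimal graph $u_0$ with $\varrho_0=\eta\varphi$ and $\norm{u_0}_{C^\nu}\le C\eta$. Since $C^\nu\hookrightarrow W^{4-4/p}_p$ on $\Gamma^*$ and on $\Sigma$, the smallness condition holds for small $\eta$. But $\widehat{\varrho_0}(2^j)=\frac\eta2\,2^{-j\nu}$ for all $j\ge1$, which violates the bound of Lemma \ref{lem:decay}.
\end{proof}

\begin{rem}
The example does not exclude well-posedness of \eqref{eq:W1}--\eqref{eq:W3} for smoother initial values or in other function spaces. We make no claim about that question.
\end{rem}

\end{document}
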